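\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Corollary C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\cont{\mathfrak c}
\newcommand\Zar{\mathfrak Z}
\newcommand\I{\mathscr I}
\newcommand\V{\mathscr V}
\newcommand\grp[1]{\langle #1\rangle}
\DeclareMathOperator\cf{cf}
\DeclareMathOperator\spn{span}

\begin{document}

\title{Groups admitting a pair of independent group topologies}
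\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Hausdorff group topologies on an infinite group $G$ are called \emph{independent} if $G$ and its finite subsets are the only sets closed in both. Tkachenko and Yaschenko used Martin's Axiom to construct such pairs on abelian groups of size continuum. Bonatto, Dikranjan and Toller asked whether a non-abelian group can carry one. We show that it cannot.

We also eliminate Martin's Axiom. In ZFC, a second countable group topology on an infinite group $G$ is independent of some group topology precisely when $G$ is an abelian group of size continuum that is almost torsion-free or has prime exponent. Again in ZFC, there are arbitrarily large groups with independent topologies. Under GCH we obtain a complete classification: an infinite group admits a pair of independent topologies if and only if it is abelian, it is almost torsion-free or has prime exponent, and its cardinality has uncountable cofinality.
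\end{abstract}

\maketitle

Throughout, $\N=\{0,1,\dots\}$, $\cont=2^\omega$, and $\T$ is the multiplicative group of complex numbers of modulus one. A \emph{character} is a homomorphism to $\T$. For an abelian group $G$ and $n\in\N$, we write $G[n]=\{x\in G:nx=0\}$. All group topologies are Hausdorff and all ultrafilters are free. A statement that mentions no additional axiom is a theorem of ZFC.

\section{Introduction}

\subsection{Independent group topologies}

In 2002, Tkachenko and Yaschenko \cite{TY} studied pairs of group topologies that have as few closed sets in common as possible.

\begin{definition}
(\cite{TY}) Group topologies $\sigma$ and $\tau$ on an infinite group $G$ are \emph{independent} if $\sigma\cap\tau$ is the cofinite topology of $G$. As in \cite{BDT}, the class of infinite groups admitting such a pair is denoted by $\I$.
\end{definition}

There is an algebraic obstacle to membership in $\I$, which goes back to Markov \cite{Mar}. The solution set of an equation in one variable with coefficients in $G$ is closed in every group topology on $G$. The coarsest topology in which all these sets are closed is the \emph{Zariski topology} $\Zar_G$. Since $\Zar_G\subseteq\sigma\cap\tau$, every $G\in\I$ is \emph{$\Zar$-cofinite}, meaning that $\Zar_G$ is the cofinite topology. An abelian group $G$ is \emph{almost torsion-free} if $G[n]$ is finite for all $n\ge1$.

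\begin{fact}\label{cofinite}
(\cite[Theorem 5.1]{TY}) An infinite abelian group is $\Zar$-cofinite if and only if it is almost torsion-free or has prime exponent.
\end{fact}

No countable group belongs to $\I$ \cite[Theorem 2.3]{TY}. Under Martin's Axiom, every $\Zar$-cofinite abelian group of size $\cont$ belongs to $\I$ \cite[Corollary 5.4]{TY}. A description of $\I$ therefore has to deal with three further issues: non-abelian groups, the role of Martin's Axiom, and groups of other sizes.

\subsection{The non-abelian case}

Bonatto, Dikranjan and Toller asked whether there are non-abelian groups with a pair of independent topologies \cite[Question 1.14]{BDT}. They observed that a negative answer would follow from their conjecture that every infinite $\Zar$-cofinite group is abelian. We answer the question without deciding that conjecture.

\begin{thma}
Let $\sigma$ and $\tau$ be independent group topologies on an infinite group $G$. Then:
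\begin{itemize}
\item[(i)] at least one of $\sigma$ and $\tau$ is precompact,
\item[(ii)] $G$ is abelian, and it is almost torsion-free or has prime exponent,
\item[(iii)] $|G|\ge\cont$, and $|G|$ is not a strong limit cardinal of countable cofinality.
\end{itemize}
\end{thma}

\subsection{Topologies independent of a given one}

Under Martin's Axiom, Tkachenko and Yaschenko found a topology independent of any prescribed second countable group topology on a $\Zar$-cofinite abelian group of size $\cont$. They also showed that a group topology independent of the usual topology of $\R$ or $\T$ must be countably compact and have no non-trivial convergent sequences. The first infinite group with these two properties in ZFC was constructed much later, by Hru\v s\'ak, van Mill, Ramos-Garc\'\i a and Shelah \cite{HMRS}. Trianon Fraga and Rodrigues \cite{FR} have recently obtained such topologies on all torsion-free abelian groups of size $\cont$. As far as we know, no member of $\I$ had been constructed in ZFC.

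\begin{thmb}
Let $G$ be an infinite $\Zar$-cofinite abelian group with $|G|^\omega=|G|$, and let $\tau$ be a metrizable group topology on $G$ whose non-empty open sets have size $|G|$. Assume one of the following:
\begin{itemize}
\item[(a)] $|G|\le2^\cont$,
\item[(b)] there are $\cont$ pairwise non-isomorphic selective ultrafilters on $\N$.
\end{itemize}
Then $G$ admits a countably compact group topology independent of $\tau$.
\end{thmb}

\begin{thmc}
For a second countable group topology $\tau$ on an infinite group $G$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] some group topology on $G$ is independent of $\tau$,
\item[(ii)] $G$ is an abelian group of size $\cont$ that is almost torsion-free or has prime exponent.
\end{itemize}
\end{thmc}

This covers $\R^n$, $\T^n$, the $p$-adic integers, the Cantor group and all non-zero separable Banach spaces. Case (a) of Theorem B is deduced from Theorem \ref{meet}, which represents $\Zar_G$ as an intersection of two group topologies even when $\Zar_G$ is not cofinite.

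\subsection{Classification, and groups of large size}

\begin{thmd}
For an infinite group $G$, consider the following conditions:
\begin{itemize}
\item[(i)] $G$ admits a pair of independent group topologies,
\item[(ii)] $G$ is abelian, it is almost torsion-free or has prime exponent, and $|G|^\omega=|G|$.
\end{itemize}
They are equivalent when $|G|\le\cont^+$. Under GCH, they are equivalent for every $G$.
\end{thmd}

Under GCH, the equality $|G|^\omega=|G|$ says that $\cf|G|>\omega$. We do not know whether (ii) implies (i) in ZFC for all groups of size greater than $2^\cont$. However, no additional axiom is needed to see that the sizes of groups in $\I$ are unbounded.

\begin{thme}
Let $p$ be a prime. Let $\kappa$ be either a cardinal $2^\lambda$ with $\lambda$ infinite, or a strong limit cardinal of uncountable cofinality. Then the abelian group of exponent $p$ and size $\kappa$ admits a pair of independent group topologies.
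\end{thme}

\subsection{Methods and plan of the paper}

Section \ref{background} contains background material, and Theorem A is proved in Section \ref{necessary}.

Our constructions make limit points of an infinite set in one topology accumulate at prescribed points in the other. This pattern appears in \cite{TY} and, for spaces without a group structure, in \cite{ST}. Sections \ref{characters} and \ref{small} treat groups of size at most $2^\cont$. They follow the scheme of \cite{HMRS} for assigning ultrafilter limits to sequences. From \cite{FR} we take the use of rapidly growing finite blocks without small relations, from which a few elements are deleted at each stage. We combine this with a Riesz product, which accommodates torsion, and with the description of Zariski closures in \cite{DS}.

Above $2^\cont$ there are more sequences than ultrafilters on $\N$, and limits of countable sequences cannot exhaust the group. Both difficulties are handled in Section \ref{large}, which ends with the proofs of Theorems B and D and Corollary C. Non-isomorphic selective ultrafilters were used to build countably compact groups in \cite{Tom}, and arbitrarily large free abelian ones in \cite{BHRT}. Theorem E is proved in Section \ref{exponent} by a separate argument, in which both topologies are constructed together. Section \ref{questions} lists open questions.

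\section{Background on Zariski closures and ultrafilters}
\label{background}

A \emph{proper divisor} of $n\in\N$ is a positive divisor different from $n$; thus every positive integer is a proper divisor of $0$. A countably infinite subset $S$ of an abelian group $G$ is \emph{almost $n$-torsion} if $S\subseteq G[n]$ and the map $x\mapsto dx$ is finite-to-one on $S$ for each proper divisor $d$ of $n$; see \cite{DS}. Necessarily $n\ne1$.

\begin{fact}\label{closure}
(\cite[Theorem 8.1]{DS}) Let $X$ be an infinite subset of an abelian group $G$. There are a finite set $P\subseteq X$, an integer $k\ge1$, elements $a_i\in G$ and almost $n_i$-torsion sets $S_i$ $(1\le i\le k)$ such that $a_i+S_i\subseteq X$ for all $i$, and the $\Zar_G$-closure of $X$ equals $P\cup\bigcup_i(a_i+G[n_i])$.
\end{fact}

\begin{definition}\label{rich}
Let $G$ be an uncountable abelian group.
\begin{itemize}
\item[(i)] A family $(w_j)$ in $G[n]$ is \emph{$n$-free over} a subgroup $H$ if a finite sum $\sum m_jw_j$ belongs to $H$ only when $n$ divides every $m_j$.
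\item[(ii)] A group topology $\tau$ on $G$ is \emph{rich} if, whenever $G$ contains an almost $n$-torsion set and $H$ is a subgroup with $|H|<|G|$, some sequence in $G[n]$ is $n$-free over $H$ and $\tau$-converges to $0$.
\end{itemize}
\end{definition}

For a metrizable $\tau$, such a sequence can be chosen term by term. Hence $\tau$ is rich provided that, for all $n$ and $H$ as in (ii),
\begin{equation}\label{test}
\text{each neighbourhood of $0$ contains some $w\in G[n]$ such that $mw\in H$ only if $n\mid m$.}
\end{equation}

\begin{lemma}\label{metrizable}
Let $G$ be an uncountable $\Zar$-cofinite abelian group. Then $G$ has a metrizable group topology whose non-empty open sets have size $|G|$, and every such topology is rich.
\end{lemma}

\begin{proof}
Only one $n$ can occur in Definition \ref{rich}(ii): it is $0$ if $G$ is almost torsion-free, and $p$ if $G$ has prime exponent $p$. In both cases, at most $|H|+\omega$ elements $w$ satisfy $mw\in H$ for some $m$ not divisible by $n$. This gives \eqref{test}. It also shows that $G$ has a subset of size $|G|$ that is $n$-free over $\{0\}$. Split this subset into pieces $I_0,I_1,\dots$ of size $|G|$. The subgroups $\grp{\bigcup_{l\ge k}I_l}$ form a base at $0$ of a topology as required.
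\end{proof}

An ultrafilter on $\N$ is a \emph{weak $P$-point} if it is not in the closure of a countable set of other points of $\beta\N\setminus\N$. It is \emph{selective} if every function on $\N$ is constant or injective on one of its members. Two ultrafilters are \emph{isomorphic} if a permutation of $\N$ takes one to the other. Item (i) below is due to Kunen \cite{Kun}, and (ii) is immediate from the definition. For the other items, see \cite{CN}.

\begin{fact}\label{ultrafilters}
\begin{itemize}
\item[(i)] There are $2^\cont$ weak $P$-points.
\item[(ii)] Countably many distinct weak $P$-points have pairwise disjoint members.
\item[(iii)] Let $q$ be selective. For countably many members of $q$, some member of $q$ is contained in each of them up to a finite set; in particular, $q$ is a weak $P$-point. The image of $q$ under a finite-to-one map $\N\to\N$ is isomorphic to $q$.
\item[(iv)] Under CH, there are $2^\cont$ pairwise non-isomorphic selective ultrafilters.
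\end{itemize}
\end{fact}

The next lemma is a version of a known diagonalization; compare \cite{Tom}.

\begin{lemma}\label{diagonal}
Let $q_i$ $(i\in\N)$ be pairwise non-isomorphic selective ultrafilters, and let $A_{i,m}\in q_i$ for all $i,m\in\N$. There are pairwise disjoint sets $X_i\in q_i$ with $\min X_i>i$ such that $n\in A_{i,m}$ whenever $n\in X_i$, $m\in\bigcup_jX_j$ and $m<n$.
\end{lemma}

\begin{proof}
Take $B_i\in q_i$ with $B_i\setminus A_{i,m}$ finite for all $m$. Choose $0=a_0<a_1<\cdots$ so that $B_i\cap[a_{k+1},\infty)\subseteq A_{i,m}$ whenever $i\le k$ and $m<a_k$. Put $\pi(n)=k$ for $a_k\le n<a_{k+1}$. The ultrafilters $\pi(q_i)$ and $\pi(q_i)+1$ are isomorphic to $q_i$, and exactly one of them contains the even numbers. Thus all these ultrafilters are distinct. By Fact \ref{ultrafilters}, there are $Y_i\in\pi(q_i)$ with $\min Y_i>i$ such that all the sets $Y_i$ and $Y_i+1$ are pairwise disjoint.

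Let $X_i\in q_i$ be a subset of $B_i\cap\pi^{-1}(Y_i)$ on which $\pi$ is injective. If $m$ and $n$ are as in the statement and $k=\pi(n)-1$, then $\pi(m)<k$ and $i\le k$. Hence $m<a_k$ and $n\ge a_{k+1}$, so $n\in A_{i,m}$.
\end{proof}

\section{Necessary conditions for independence}
\label{necessary}

In this section, $\sigma$ and $\tau$ are independent group topologies on an infinite group $G$. We use the following consequence of independence:
\begin{itemize}
\item[$(*)$] there are no infinite $A\subseteq G$ and finite $P\subseteq G$ such that $B\cup P$ is closed in both topologies for every $B\subseteq A$.
\end{itemize}
Indeed, if $B$ and $A\setminus B$ are infinite, then $B\cup P$ is an infinite proper subset of $G$.

\begin{proposition}\label{precompact}
At least one of $\sigma$ and $\tau$ is precompact.
\end{proposition}

\begin{proof}
Given a symmetric neighbourhood $W$ of the identity in a topological group, call a set \emph{left $W$-separated} if $x^{-1}y\notin W$ for any two of its distinct points. Define \emph{right $W$-separated} sets using $xy^{-1}$. Every subset of a separated set is closed. If an infinite set has no infinite separated subset, then its maximal left and right $W$-separated subsets are finite. It therefore has infinite intersection with some translate $hW$, and also with some translate $Wg$.

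Suppose that neither topology is precompact. There are symmetric neighbourhoods $U\in\sigma$ and $V\in\tau$ of the identity, an injective left $U^3$-separated sequence $(a_n)$, and an injective right $V^3$-separated sequence $(b_n)$. By $(*)$, no subsequence of $(a_n)$ is separated for $\tau$, and no subsequence of $(b_n)$ is separated for $\sigma$. Passing to subsequences, we may assume that $a_n\in hV$ and $b_n\in Ug$ for all $n$.

Put $c_n=a_nb_n$. If $c_m^{-1}c_n\in g^{-1}Ug$, then
\[
a_m^{-1}a_n=b_m(c_m^{-1}c_n)b_n^{-1}\in U^3,
\]
so $m=n$. If $c_mc_n^{-1}\in hVh^{-1}$, then
\[
b_mb_n^{-1}=a_m^{-1}(c_mc_n^{-1})a_n\in V^3,
\]
so again $m=n$. Thus $\{c_n:n\in\N\}$ is infinite and separated for both topologies, contrary to $(*)$.
\end{proof}

\begin{proposition}\label{abelian}
The group $G$ is abelian.
\end{proposition}

\begin{proof}
Suppose that $a\in G$ is not central. As in \cite{BDT}, we first bound the exponent of $G$. The centralizer of a non-central element is a proper subset closed in both topologies, so it is finite. Hence $a$ has finite order $n$ and infinitely many conjugates. The set $\{x:x^n=1\}$ is then infinite and closed in both topologies, so it equals $G$.

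By Proposition \ref{precompact}, $G$ is a dense subgroup of a compact group, which also satisfies $x^n=1$. Compact torsion groups are locally finite \cite{Zel}, and every infinite locally finite group has an infinite abelian subgroup \cite{HK}. So $G$ has an infinite abelian subgroup. Its elements have infinite centralizers and are therefore central. This is impossible, since the centralizer of $a$ is finite.
\end{proof}

The first assertion below comes from a standard topological argument. The second is an analogue of a theorem of van Douwen \cite{vD} on pseudocompact groups.

\begin{proposition}\label{size}
We have $|G|\ge\cont$, and $|G|$ is not a strong limit cardinal of countable cofinality.
\end{proposition}

\begin{proof}
Call a countably infinite subset of a regular space \emph{thin} if it has no accumulation point or converges to a point. Suppose that an infinite set $A$ has no thin subset. Then each countably infinite $B\subseteq A$ has an accumulation point to which it does not converge. By regularity, $B$ has two infinite subsets with disjoint closures. Iterating gives a binary tree of infinite sets. For each branch, choose an infinite set contained in every set on the branch up to finitely many points, and take one of its accumulation points. Different branches give different points, so the space has size at least $\cont$.

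If $|G|<\cont$, we can therefore find a $\sigma$-thin set, and a $\tau$-thin subset $A$ of it. This contradicts $(*)$, with $|P|\le2$.

Suppose now that $|G|$ is a strong limit cardinal of countable cofinality. Write $G$ additively, as an increasing union of infinite sets $G_n$ with $2^{|G_n|}<|G|$. For $x\ne0$, choose symmetric neighbourhoods $U_x\in\sigma$ and $V_x\in\tau$ of $0$ such that $x$ lies neither in $U_x+U_x+U_x$ nor in $V_x+V_x+V_x$. Let $\mathcal O_n$ consist of the sets $x+U_x$ and $x+V_x$ with $x\in G_n\setminus\{0\}$.

We claim that $\mathcal O_n$ does not cover $G\setminus\{0\}$. Otherwise, order the set $G$ linearly and colour each pair $y<z$ by a member of $\mathcal O_n$ containing $z-y$. The Erd\H os--Rado relation $(2^\mu)^+\to(3)^2_\mu$ gives a monochromatic triangle. So some member $x+W$ of $\mathcal O_n$ contains two elements and their sum. Then $x\in W+W+W$, a contradiction.

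Choose $y_n\ne0$ outside $\bigcup\mathcal O_n$. Since $y_n\notin G_n$, the set $A=\{y_n:n\in\N\}$ is infinite. It has no non-zero accumulation point in either topology. This contradicts $(*)$, with $P=\{0\}$.
\end{proof}

\noindent{\bf Proof of Theorem A.}
Combine Propositions \ref{precompact}, \ref{abelian} and \ref{size} with Fact \ref{cofinite}.\qed

\section{Characters with prescribed limits}
\label{characters}

We begin with a form of the classical Riesz product construction.

\begin{lemma}\label{riesz}
Let $H$ be an abelian group and $g\in H\setminus\{0\}$. Let $(y_k)$ be a finite or infinite sequence in $H$, let $M_k$ be positive integers, and let $c_k\ge0$ satisfy $\sum c_k/M_k<\infty$. Assume that
\begin{equation}\label{norelation}
\text{if a finite sum $\textstyle\sum m_ky_k$ with $|m_k|<M_k$ lies in $\{0,g\}$, then all its terms are zero.}
\end{equation}
Then $H$ has a character $\chi$ such that $\chi(g)\ne1$ and $\sum c_k|\chi(y_k)-1|^2<\infty$.
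\end{lemma}

\begin{proof}
We may assume that the sequence is infinite. Put $B_k=\{0,y_k,\dots,(M_k-1)y_k\}$ and $T_r=B_0+\dots+B_r$. By \eqref{norelation}, each element of $T_r$ is uniquely a sum of elements of $B_0,\dots,B_r$, and $g\notin T_r-T_r$. Let $\mu_r$ be the measure on the compact dual group of the discrete group $H$ whose density with respect to Haar measure is $|T_r|^{-1}\bigl|\sum_{t\in T_r}\chi(t)\bigr|^2$. Orthogonality gives
\[
\int\chi(h)\,d\mu_r(\chi)=\frac{|T_r\cap(T_r+h)|}{|T_r|}\qquad(h\in H).
\]
This number is $1$ for $h=0$, and $0$ for $h=g$. For $h=y_k$ with $k\le r$, it is at least
\[
|B_k\cap(B_k+y_k)|/|B_k|\ge1-1/M_k.
\]
Let $\mu$ be a weak$^*$ cluster point of the probability measures $\mu_r$. Then $\int|\chi(y_k)-1|^2\,d\mu\le2/M_k$, so the series in the statement converges $\mu$-almost everywhere. Since $\int\chi(g)\,d\mu=0$, the set where $\chi(g)\ne1$ has positive measure.
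\end{proof}

Define integers $R_k$ and $N_k$ recursively by
\[
R_k=2\prod_{l<k}2^{(l+1)N_l},\qquad N_k=(k+1)R_k\qquad(k\in\N).
\]

\begin{lemma}\label{blocks}
Let $H$ be an abelian group, $g\in H\setminus\{0\}$ and $A\subseteq\N$. For $k\in A$, let $Y_k\subseteq H$ have $N_k$ elements. Assume that every relation $\sum_{y\in Y_k}m_yy=0$ with $|m_y|<2^{k+1}$ has only zero terms. Then $H$ has a character $\chi$ such that $\chi(g)\ne1$ and
\[
\frac1{N_k}\sum_{y\in Y_k}|\chi(y)-1|^2\longrightarrow0\qquad(k\to\infty,\ k\in A).
\]
\end{lemma}

\begin{proof}
We choose $Z_k\subseteq Y_k$ by recursion on $k\in A$. Let $Q_k$ consist of the elements $-s$ and $g-s$, where
\[
s=\sum_{l\in A,\ l<k}\ \sum_{y\in Z_l}m_{l,y}y,\qquad|m_{l,y}|<2^l.
\]
Then $|Q_k|\le R_k$. Let $Z_k$ be a maximal subset of $Y_k$ such that every sum $\sum_{y\in Z_k}m_yy\in Q_k$ with $|m_y|<2^k$ has only zero terms.

For each $x\in Y_k\setminus Z_k$, maximality gives a sum $m_xx+\sum_{y\in Z_k}m_yy\in Q_k$ in which $m_xx\ne0$ and all coefficients have absolute value less than $2^k$. Different points $x$ give different elements of $Q_k$, since otherwise subtraction would contradict the hypothesis on $Y_k$. Hence $|Y_k\setminus Z_k|\le R_k$.

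List the elements of all the sets $Z_k$ consecutively, and give each element of $Z_k$ the bound $2^k$ and the weight $1/N_k$. Condition \eqref{norelation} holds: if $k$ were the last index of a block containing a non-zero term, then the sum over that block would lie in $Q_k$. For the character given by Lemma \ref{riesz}, the contribution of $Z_k$ to the displayed average tends to $0$. The contribution of $Y_k\setminus Z_k$ is at most $4/(k+1)$.
\end{proof}

\begin{definition}
A \emph{triangular system} in an abelian group $D$ is a well-ordered family of pairs $(G_\xi,z_\xi)$, where $G_\xi$ is a subgroup and $z_\xi$ is a non-zero element of $D$, such that $G_\xi\cap\grp{z_\xi}=\{0\}$, and $G_\xi+\grp{z_\xi}\subseteq G_\eta$ for $\xi<\eta$.
\end{definition}

\begin{lemma}\label{extension}
Let $(G_\xi,z_\xi)$ be a triangular system in $D$, let $S_\xi\subseteq D$ be countable sets, and let $g\in D$. There is a countable subgroup $C\ni g$ with the following properties:
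\begin{itemize}
\item[(i)] $S_\xi\subseteq C$ whenever $z_\xi\in C$,
\item[(ii)] every character of $C$ extends to a character $\chi$ of $D$ by a recursion on $\xi$ in which, for $z_\xi\notin C$, the restriction of $\chi$ to $\grp{z_\xi}$ can be chosen arbitrarily once $\chi$ has been defined on $G_\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $P_\xi=(G_\xi+\grp{z_\xi})\setminus G_\xi$ are pairwise disjoint. Closing off in $\omega$ steps, we obtain a countable subgroup $C\ni g$ that contains $S_\xi\cup\{z_\xi\}$ whenever it meets $P_\xi$. Since $z_\xi\in P_\xi$, this gives (i).

Let $z_\xi\notin C$, so that $C\cap P_\xi=\emptyset$. If $mz_\xi=c+h$ with $c\in C$ and $h\in G_\xi$, then $c\in G_\xi$, and hence $mz_\xi=0$. Thus the sum of $C+G_\xi$ and $\grp{z_\xi}$ is direct. At step $\xi$, we first extend the character to $C+G_\xi$, using the divisibility of $\T$, and then define it on $\grp{z_\xi}$ if $z_\xi\notin C$. At the end we extend it to $D$.
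\end{proof}

\section{The Zariski topology as an intersection of two group topologies}
\label{small}

\begin{theorem}\label{meet}
Let $G$ be an infinite abelian group with $|G|=|G|^\omega\le2^\cont$, and let $\tau$ be a rich group topology on $G$. Then $G$ has a countably compact group topology $\sigma$ such that $\sigma\cap\tau=\Zar_G$.
\end{theorem}

\begin{proof}
Put $\kappa=|G|$.

\emph{Step 1: blocks.} Each almost $n$-torsion set $S$ has pairwise disjoint subsets $F_k(S)$ of size $N_k$ such that
\begin{equation}\label{blockfree}
\sum_{x\in F_k(S)}m_xx=0\ \text{ and }\ |m_x|<2^{k+1}\text{ for all }x\quad\Longrightarrow\quad n\mid m_x\text{ for all }x.
\end{equation}
Indeed, if $n\nmid m$, then $d=\gcd(m,n)$ is a proper divisor of $n$, and $mx$ determines $dx$ for $x\in G[n]$. So $x\mapsto mx$ is finite-to-one on $S$. When the points of the blocks are chosen one at a time, only finitely many choices are therefore excluded at each step.

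\emph{Step 2: limit points.} There are at most $\kappa$ pairs $(S,t)$ such that $S$ is almost $n$-torsion for some $n$ and $t\in G[n]$. List them in order type at most $\kappa$. At the $\alpha$th pair $(S,t)$, let $H_\alpha$ be the subgroup generated by $S$, $t$ and all sets and elements considered earlier. Then $|H_\alpha|<\kappa$. Choose a sequence $(w_j)$ in $G[n]$ that is $n$-free over $H_\alpha$ and $\tau$-converges to $0$. For $\xi=(\alpha,j)$, put
\[
S_\xi=S,\qquad z_\xi=t+w_j,\qquad G_\xi=H_\alpha+\grp{w_i:i<j}.
\]
In the lexicographic order, $(G_\xi,z_\xi)$ is a triangular system. The element $z_\xi$ has order $n$, or infinite order if $n=0$.

By Fact \ref{ultrafilters}(i), we can assign distinct weak $P$-points $q_\xi$ to the indices $\xi$. Let $u_\xi$ be an ultrafilter on $S_\xi$ containing every set $W$ for which $|W\cap F_k(S_\xi)|/N_k$ tends to $1$ along $q_\xi$. Let $\Phi$ be the set of characters $\chi$ of $G$ that satisfy, for all $\xi$,
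\begin{equation}\label{limit}
\chi(z_\xi)=\lim_{x\to u_\xi}\chi(x).
\end{equation}

\emph{Step 3: $\Phi$ separates points.} Given $g\ne0$, take $C$ as in Lemma \ref{extension}. Only countably many $z_\xi$ belong to $C$. For these $\xi$, choose pairwise disjoint sets $A_\xi\in q_\xi$, and put $Y_k=F_k(S_\xi)-z_\xi\subseteq C$ for $k\in A_\xi$. A relation $\sum m_x(x-z_\xi)=0$ implies $\sum m_xx=0$, because $G_\xi\cap\grp{z_\xi}=\{0\}$. So \eqref{blockfree} shows that Lemma \ref{blocks} applies with $H=C$.

Let $\chi$ be the resulting character of $C$. For $z_\xi\in C$ and $\varepsilon>0$, the proportion of points $x\in F_k(S_\xi)$ with $|\chi(x)-\chi(z_\xi)|\ge\varepsilon$ tends to $0$ along $A_\xi$. Hence \eqref{limit} holds for these $\xi$. Extend $\chi$ to $G$ by Lemma \ref{extension}(ii), using \eqref{limit} to define $\chi(z_\xi)$ when $z_\xi\notin C$. This is allowed, since $S_\xi\subseteq G_\xi$, and the limit is an $n$th root of unity when $z_\xi$ has finite order $n$. Now $\chi\in\Phi$ and $\chi(g)\ne1$.

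\emph{Step 4: closed sets.} Let $\sigma$ be the group topology generated by $\Phi$. By \eqref{limit}, $z_\xi$ is a $\sigma$-accumulation point of $S_\xi$. By Fact \ref{closure}, every infinite set contains a translate of some $S_\xi$, so $\sigma$ is countably compact.

Let $X$ be an infinite set closed in both topologies. Suppose that $a+S\subseteq X$, where $S$ is almost $n$-torsion. Given $t\in G[n]$, let $(S,t)$ be the $\alpha$th pair. All points $a+z_{(\alpha,j)}$ lie in $X$, and they $\tau$-converge to $a+t$. Thus $a+G[n]\subseteq X$. By Fact \ref{closure}, $X$ is $\Zar_G$-closed. This proves $\sigma\cap\tau\subseteq\Zar_G$, and the opposite inclusion always holds.
\end{proof}

\begin{corollary}
Let $(G,\tau)$ be an infinite compact metrizable abelian group. Then $\sigma\cap\tau=\Zar_G$ for some countably compact group topology $\sigma$ on $G$.
\end{corollary}

\begin{proof}
Since $|G|=\cont$, it suffices to check \eqref{test}. Every uncountable subset of $G$ has arbitrarily close distinct points. So it is enough to find an uncountable $Y\subseteq G[n]$ whose non-zero differences have order $n$ modulo $H$, or infinite order modulo $H$ if $n=0$.

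If $n=0$, then $G$ has infinite exponent. A compact abelian group of infinite exponent has torsion-free rank at least $\cont$ (see \cite{DSmem}), so $Y$ exists. Let $n>1$. For each prime $p\mid n$, the compact group $(n/p)G[n]$ is infinite, and hence has size $\cont$. Choose elements $y_{p,\iota}$ $(\iota<\omega_1)$ in the $p$-primary component of $G[n]$ so that the elements $(n/p)y_{p,\iota}$ are distinct modulo $H$. Then $Y=\{\sum_py_{p,\iota}:\iota<\omega_1\}$ is as required.
\end{proof}

\section{Independent topologies on groups of arbitrary size}
\label{large}

\begin{theorem}\label{selective}
Assume that there are $\cont$ pairwise non-isomorphic selective ultrafilters. Let $G$ be a $\Zar$-cofinite abelian group of size $\kappa=\kappa^\omega>\cont$, and let $\tau$ be a rich group topology on $G$. Then $G$ has a countably compact group topology independent of $\tau$.
\end{theorem}

\begin{proof}
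If $G$ has prime exponent $p$, let $K$ be the field with $p$ elements and put $D=G$. Otherwise, let $K=\Q$ and let $D$ be the divisible hull of $G$. In this case $D$ is almost torsion-free, so multiplication by a non-zero integer is finite-to-one on $D$.

In both cases, the quotient $\V$ of $D^\N$ by the subgroup of sequences with finite range is a vector space over $K$, and $|\V|\le\kappa$. Fix a representative $\tilde v\in D^\N$ of each $v\in\V$. For an infinite $U\subseteq\N$, let $\V_U$ be the subspace of those $v$ for which $\tilde v$ has finite range on $U$. For an ultrafilter $q$ on $\N$, put $\V_q=\bigcup_{U\in q}\V_U$. Fix a well-order $\prec$ of $\V$, and put
\[
B_q=\bigl\{v\in\V:v\notin\V_q+\spn\{v':v'\prec v\}\bigr\}.
\]
The set $B_q$ is linearly independent modulo $\V_q$. Finally, for $c\in K\setminus\{0\}$ define
\[
b_{v,U,c}(n)=\widetilde{cv}(n)-\widetilde{cv}(\min U)\qquad(n\in\N).
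\]

\emph{Step 1: decomposing a sequence.} We claim that for every injective $f:\N\to G$ there are an infinite $U\subseteq\N$, a finite $F\subseteq\V$, a scalar $c\ne0$, an element $a\in G$ and integers $m_v$ $(v\in F)$ such that
\begin{equation}\label{decomposition}
f(n)=a+\sum_{v\in F}m_vb_{v,U,c}(n)\ \text{ for }n\in U,\qquad
\sum_{v\in F}m_vG=G,\qquad
F\subseteq B_q\ \text{ whenever }U\in q.
\end{equation}
Well-order the finite subsets of $\V$ by declaring $F'<F$ when the largest element of their symmetric difference belongs to $F$. Take the least $F$ such that the class of $f$ lies in $\spn F+\V_U$ for some infinite $U$. Suppose that $U\in q$ and $v\in F\setminus B_q$. After shrinking $U$ within $q$, we could replace $v$ by finitely many of its predecessors, contrary to minimality. Hence $F\subseteq B_q$ whenever $U\in q$.

Since $f$ is injective, $F\ne\emptyset$. By minimality, the coefficients of the class of $f$ are non-zero. Write them as $cm_v$, where the integers $m_v$ have greatest common divisor $1$ if $K=\Q$, and $c=1$ if $K$ is finite. Then $\sum m_vG=G$, and $f-\sum m_v\widetilde{cv}$ has finite range on $U$. Shrink $U$ so that this sequence is constant on it. Now \eqref{decomposition} holds with $a=f(\min U)$.

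\emph{Step 2: ultrafilters.} Let $L$ be the set of pairs $(\zeta,j)$ with $\zeta\le\omega_1$ and $j\in\N$. There are $\cont$ quadruples $\gamma=(U,c,\zeta,j)$ with $U\subseteq\N$ infinite, $c\in K\setminus\{0\}$ and $(\zeta,j)\in L$. Assign pairwise non-isomorphic selective ultrafilters $q_\gamma$ to them. Replacing each one by an isomorphic copy, we may assume that $U\in q_\gamma$. We write $b_{v,\gamma}$ for $b_{v,U,c}$.

For $0<\alpha<\kappa$ and $\ell\in L$, we also need an ultrafilter $u_{\alpha,\ell}$ on $\alpha\times\omega_1$, so that the following holds:
\begin{itemize}
\item[$(\dagger)$] any countably many of the $u_{\alpha,\ell}$ have pairwise disjoint members that avoid a prescribed countable subset of $\kappa\times\omega_1$.
\end{itemize}
Choose a cofinal set $C_\alpha\subseteq\alpha$ of order type $\cf\alpha$. Let $\epsilon(\alpha)$ be $1$, $2$ or $3$, according as $\cf\alpha$ is $1$, $\omega$ or uncountable. Partition $\omega_1$ into uncountable sets $J_{\ell,\epsilon}$, where $\ell\in L$ and $\epsilon\in\{1,2,3\}$. Let $u_{\alpha,\ell}$ contain all sets
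\[
(C_\alpha\setminus\beta)\times(J_{\ell,\epsilon(\alpha)}\setminus\eta)\qquad(\beta<\alpha,\ \eta<\omega_1).
\]
For $(\dagger)$, it suffices to see that countably many sets $C_\alpha$ with the same value of $\epsilon(\alpha)$ have pairwise disjoint non-empty tails. For $\epsilon=1$, they are distinct singletons. For $\epsilon=2$, their pairwise intersections are finite. For $\epsilon=3$, we cut $C_\alpha$ at the supremum of the smaller ordinals under consideration.

\emph{Step 3: a triangular system.} Let $(e_\alpha)_{\alpha<\kappa}$ list the finitely supported functions $\V\to G$. Well-order $\V\times\kappa$ so that each pair has fewer than $\kappa$ predecessors, and $(v,\beta)$ precedes $(v,\alpha)$ for $\beta<\alpha$. At stage $(v,\alpha)$, put $x_v(\alpha,\omega_1)=e_\alpha(v)$ and choose the following elements of $G$:
\begin{itemize}
\item first, elements $x_v(\alpha,\zeta)$ for $\zeta<\omega_1$;
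\item if $\alpha=0$, then for each $U$, $c$ and $\zeta\le\omega_1$, a sequence $(z_v(U,c,\zeta,j))_{j\in\N}$ that $\tau$-converges to $x_v(0,\zeta)$;
\item if $\alpha>0$, then for each $\zeta\le\omega_1$, a sequence $(z_v(\alpha,\zeta,j))_{j\in\N}$ that $\tau$-converges to $x_v(\alpha,\zeta)$.
\end{itemize}
The choices are made one after another. Before each choice, let $H\subseteq D$ be the subgroup generated by the elements already chosen, together with $e_\beta(v')$ and the ranges of all $b_{v',\gamma}$, for all stages $(v',\beta)$ up to and including the current one. Each stage contributes at most $\cont$ generators, so $|H|<\kappa$. Richness gives a sequence $(w_j)$ in $G$ that $\tau$-converges to $0$ and is $(\operatorname{char}K)$-free over $H\cap G$. We take $w_0$ when a single element is required, and $(x+w_j)$ when a sequence converging to $x$ is required.

The chosen elements, with the subgroups $H+\grp{w_i:i<j}$, form a triangular system in $D$. (The elements $x_v(\alpha,\omega_1)$ are not part of it.) They have infinite order if $K=\Q$, and order $p$ otherwise. Let $\Phi$ be the set of characters $\chi$ of $D$ such that
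\begin{align}
\chi(z_v(\gamma))&=\lim_{n\to q_\gamma}\chi(b_{v,\gamma}(n))&&\text{for all $\gamma$ and all }v\in B_{q_\gamma},\label{first}\\
\chi(z_v(\alpha,\ell))&=\lim_{i\to u_{\alpha,\ell}}\chi(x_v(i))&&\text{for all }v\in\V,\ 0<\alpha<\kappa,\ \ell\in L.\label{second}
\end{align}

\emph{Step 4: $\Phi$ separates points.} Let $g\in D\setminus\{0\}$. Take $C$ as in Lemma \ref{extension}, attaching the range of $b_{v,\gamma}$ to $z_v(\gamma)$, and the empty set to the other elements of the system. Let $\gamma_0,\gamma_1,\dots$ be distinct quadruples, including all $\gamma$ such that $z_v(\gamma)\in C$ for some $v$. For each $i$, let $y_{i,0},y_{i,1},\dots$ list without repetition the sequences
\[
n\longmapsto b_{v,\gamma_i}(n)-z_v(\gamma_i),\qquad v\in B_{q_{\gamma_i}},\ z_v(\gamma_i)\in C,
\]
followed by zero sequences if there are only finitely many. Their values lie in $C$.

Let $Q_m$ be the finite set of elements $-s$ and $g-s$, where $s=\sum_{i,r,n\le m}k_{i,r,n}y_{i,r}(n)$ with integers $|k_{i,r,n}|<4^m$. Let $A_{i,m}$ be the set of those $n$ for which every sum $\sum_{r\le m}k_ry_{i,r}(n)\in Q_m$ with $|k_r|<4^m$ has only zero terms. Then $A_{i,m}\in q_{\gamma_i}$. Indeed, fix the integers $k_r$, and suppose that not all the sequences $k_ry_{i,r}$ vanish. The class of their sum is outside $\V_{q_{\gamma_i}}$, by the linear independence of $B_{q_{\gamma_i}}$. So the set on which this sum takes values in $Q_m$ does not belong to $q_{\gamma_i}$.

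Take sets $X_i\in q_{\gamma_i}$ as in Lemma \ref{diagonal}. Let $n_0<n_1<\cdots$ enumerate their union, with $n_k\in X_{i(k)}$; note that $i(k)<n_k$. Consider the elements
\[
y_{i(k),r}(n_k)\qquad(k\ge1,\ r\le n_{k-1}),
\]
each with bound $4^{n_{k-1}}$ and weight $1$. They satisfy \eqref{norelation}: if $k$ were the last index with a non-zero term, then the terms with this index would add up to an element of $Q_{n_{k-1}}$, although $n_k\in A_{i(k),n_{k-1}}$. Also, $\sum_m(m+1)4^{-m}<\infty$. Lemma \ref{riesz} now gives a character $\chi$ of $C$ with $\chi(g)\ne1$ such that $\chi(y_{i,r}(n))\to1$ along $X_i$, for all $i$ and $r$. Thus \eqref{first} holds whenever $z_v(\gamma)\in C$.

Only countably many pairs $(\alpha,\ell)$ satisfy $z_v(\alpha,\ell)\in C$ for some $v$. By $(\dagger)$, for these pairs there are disjoint sets $W_{\alpha,\ell}\in u_{\alpha,\ell}$ such that $x_v(i)\notin C$ for all $v\in\V$ and $i\in W_{\alpha,\ell}$. Extend $\chi$ to $D$ by Lemma \ref{extension}(ii), as follows. If $z_v(\alpha,\ell)\in C$ and $i\in W_{\alpha,\ell}$, put $\chi(x_v(i))=\chi(z_v(\alpha,\ell))$. If an element outside $C$ occurs on the left of \eqref{first} or \eqref{second}, use that equation to define its value. Give the value $1$ to all other elements of the system outside $C$. These values are permitted, since all characters of $D$ take values in the $p$th roots of unity when $K$ is finite. We obtain $\chi\in\Phi$ with $\chi(g)\ne1$.

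\emph{Step 5: independence.} Let $\sigma$ be the group topology on $G$ generated by the restrictions of the members of $\Phi$. Given an infinite set $X\subseteq G$, choose an injective $f:\N\to X$ and decompose it as in \eqref{decomposition}. By \eqref{first}, for each $\gamma=(U,c,\zeta,j)$ with these $U$ and $c$, the point $a+\sum m_vz_v(\gamma)\in G$ is the $\sigma$-limit of $f$ along $q_\gamma$. In particular, $\sigma$ is countably compact.

Suppose that $X$ is closed in both topologies. We show by induction on $\alpha<\kappa$ that
\begin{equation}\label{climb}
a+\sum_{v\in F}m_vx_v(\alpha,\zeta)\in X\qquad\text{for all }\zeta\le\omega_1.
\end{equation}
For $\alpha=0$, this point is the $\tau$-limit, as $j\to\infty$, of the points of $X$ just found. Let $\alpha>0$. By the induction hypothesis and \eqref{second}, each point $a+\sum m_vz_v(\alpha,\zeta,j)$ is a $\sigma$-limit of points of $X$, and so belongs to $X$. Taking the $\tau$-limit in $j$ gives \eqref{climb}.

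For $\zeta=\omega_1$, \eqref{climb} says that $a+\sum m_ve_\alpha(v)\in X$ for all $\alpha<\kappa$. Hence $X\supseteq a+\sum m_vG=G$.
\end{proof}

\noindent{\bf Proof of Theorem B.}
By Lemma \ref{metrizable}, $\tau$ is rich. If $|G|\le2^\cont$, apply Theorem \ref{meet}. Otherwise (b) holds, and Theorem \ref{selective} applies.\qed

\medskip
\noindent{\bf Proof of Corollary C.}
A second countable Hausdorff space has size at most $\cont$, so (i) implies (ii) by Theorem A. Assume (ii). Countably many translates of any non-empty open set cover $G$, so each such set has size $\cont$. Now apply Theorem B(a).\qed

\medskip
\noindent{\bf Proof of Theorem D.}
Assume (i). Theorem A gives the algebraic part of (ii), as well as $|G|\ge\cont$. Both $\cont$ and $\cont^+$ satisfy $\kappa^\omega=\kappa$. Under GCH, an uncountable cardinal that fails this equality is a strong limit of countable cofinality, which Theorem A(iii) excludes.

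Conversely, assume (ii), and take $\tau$ from Lemma \ref{metrizable}. If $|G|\le\cont^+$, then Theorem B(a) applies. Under GCH, Theorem B(b) applies, by Fact \ref{ultrafilters}(iv).\qed

\section{Large groups of prime exponent in ZFC}
\label{exponent}

In this section, $K$ is the discrete field with $p$ elements. A set $\Phi$ of linear functionals separating the points of a $K$-vector space $V$ embeds $V$ in the compact group $K^\Phi$, and so defines a group topology on $V$.

\begin{definition}\label{chain}
A \emph{chain} is an increasing sequence $(V_\alpha)_{\alpha\le\theta}$ of $K$-vector spaces with $V_0=\{0\}$, together with non-empty point-separating sets $\Phi^0_\alpha$ and $\Phi^1_\alpha$ of functionals on $V_\alpha$, subject to the following conditions.
\begin{itemize}
\item[(i)] For limit $\alpha$, we have $V_\alpha=\bigcup_{\beta<\alpha}V_\beta$, and $\Phi^i_\alpha$ consists of all functionals whose restriction to $V_\beta$ lies in $\Phi^i_\beta$ for every $\beta<\alpha$.
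\item[(ii)] For $\alpha<\theta$, restriction maps $\Phi^i_{\alpha+1}$ onto $\Phi^i_\alpha$.
\item[(iii)] For each $\alpha<\theta$, we are given an index $j=j(\alpha)\in\{0,1\}$, a basis $E_\alpha$ of $V_{\alpha+1}$ over $V_\alpha$, and a family of disjoint countably infinite subsets of $E_\alpha$, called \emph{anchors}. Each anchor $Z$ comes with an ultrafilter $u_Z$ on $Z$ and a point $t_Z\in V_\alpha$. The set $\Phi^j_{\alpha+1}$ consists of all extensions $\varphi$ of members of $\Phi^j_\alpha$ such that $\lim_{u_Z}\varphi=\varphi(t_Z)$ for every anchor $Z\subseteq E_\alpha$.
\end{itemize}
\end{definition}

By (i) and (ii), restriction maps $\Phi^i_\theta$ onto every $\Phi^i_\alpha$. So the two topologies of $V_\theta$ induce those of $V_\alpha$. Call a set $X\subseteq V_\alpha$ of infinite size $\mu$ \emph{$i$-large} if some family of $2^\mu$ members of $\Phi^i_\alpha$ maps $X$ onto a dense subset of $K^{2^\mu}$. This does not depend on $\alpha$. By compactness, the closure of an $i$-large set in $K^{\Phi^i_\alpha}$ has at least $2^{2^\mu}$ points.

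\begin{lemma}\label{largeness}
In a chain, every infinite set $X\subseteq V_\theta$ is $0$-large or $1$-large.
\end{lemma}

\begin{proof}
Well-order the basis $E=\bigcup_{\alpha<\theta}E_\alpha$ of $V_\theta$ so that $E_\alpha$ precedes $E_\beta$ for $\alpha<\beta$. The \emph{top} of a non-zero vector is the largest element of its support.

Let $\rho\le|X|$ be an infinite regular cardinal. We first show that some translate of $X$ contains $\rho$ vectors with distinct tops. Let $E'$ be the shortest initial segment of $E$ such that some coset $a+\spn E'$ contains at least $\rho$ points of $X$. For $e\in E'$, the points $x\in X$ for which $x-a$ has top $e$ lie in finitely many cosets of the span of the predecessors of $e$. So there are fewer than $\rho$ of them. By regularity, at least $\rho$ tops occur.

Put $\mu=|X|$. If $\mu$ is regular, let $(\mu_\nu)$ have the single term $\mu$. Otherwise, let $(\mu_\nu)_{\nu<\cf\mu}$ be uncountable regular cardinals with supremum $\mu$, each greater than the sum of the preceding ones. Choose $a_\nu\in V_\theta$ and sets $Y_\nu\subseteq X-a_\nu$ of size $\mu_\nu$, each with distinct tops. After thinning these sets without changing their sizes, and passing to a cofinal set of indices $\nu$, we may assume the following:
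\begin{itemize}
\item[(a)] vectors in different sets $Y_\nu$ have different tops,
\item[(b)] for some fixed $i$, the set $T$ of all these tops meets $E_\alpha$ only when $j(\alpha)=i$,
\item[(c)] $T\cap Z\notin u_Z$ for every anchor $Z$.
\end{itemize}
For (c), we can keep at most one top in each anchor, unless $\mu=\omega$ and some $T\cap Z$ is infinite. In that case we keep an infinite subset of $T\cap Z$ that is not in $u_Z$.

Every function $h:\bigcup_\nu Y_\nu\to K$ now extends to some $\varphi\in\Phi^i_\theta$. To see this, define $\varphi$ by recursion on $\alpha$. If $j(\alpha)\ne i$, use Definition \ref{chain}(ii). If $j(\alpha)=i$, define $\varphi(e)$ for $e\in E_\alpha$ in increasing order. When $e$ is the top of $y\in\bigcup_\nu Y_\nu$, choose $\varphi(e)$ so that $\varphi(y)=h(y)$. When $e\in Z\setminus T$ for an anchor $Z$, put $\varphi(e)=\varphi(t_Z)$. Otherwise put $\varphi(e)=0$. By (c), the result belongs to $\Phi^i_{\alpha+1}$.

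By the Hewitt--Marczewski--Pondiczery theorem, $K^{2^{\mu_\nu}}$ has a dense subset of size at most $\mu_\nu$. So there are functions $h_{\nu,s}:Y_\nu\to K$, indexed by the subsets $s$ of $\mu_\nu$, any finitely many of which jointly take all possible values. For $s\subseteq\mu$, choose $\varphi_s\in\Phi^i_\theta$ that agrees with $h_{\nu,s\cap\mu_\nu}$ on $Y_\nu$ for every $\nu$. Finitely many distinct subsets of $\mu$ have distinct traces on some $\mu_\nu$. The corresponding functionals jointly take all possible values on $Y_\nu$, and hence on $a_\nu+Y_\nu\subseteq X$. Thus $X$ is $i$-large.
\end{proof}

\begin{lemma}\label{prolong}
Let $\lambda$ be an infinite cardinal. Every chain whose last space has size at most $2^\lambda$ can be prolonged to a chain whose last space $V$ has size $2^\lambda$, and whose two topologies on $V$ are independent.
\end{lemma}

\begin{proof}
First adjoin $2^\lambda$ new basis vectors, using no anchors and taking all extensions of the functionals in both families. Then perform $\lambda^+$ further steps, using Definition \ref{chain}(i) at limits. Each step has a type $i\in\{0,1\}$, and both types occur cofinally often. All the spaces will have size $2^\lambda$.

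At a step $\alpha$ of type $i$, regard $V_\alpha$ as a subspace of $K^{\Phi^i_\alpha}$, and take closures there. For each $i$-large $X\subseteq V_\alpha$ of size $\lambda$ and each $t\in V_\alpha$, choose a countably infinite set $Z_{X,t}\subseteq\overline X$. There are at most $2^\lambda$ pairs $(X,t)$, while $|\overline X|>2^\lambda$. We can therefore make these sets disjoint, with union linearly independent over $V_\alpha$. In addition, for each $i$-large $X\subseteq V_\alpha$ of size at most $\lambda$, choose $|X|^+$ points of $\overline X$.

Let $V_{\alpha+1}$ be the span of $V_\alpha$ and all the chosen points, and let $\Phi^i_{\alpha+1}$ consist of the coordinate projections. Put $j=j(\alpha)=1-i$. Extend the union of the sets $Z_{X,t}$ to a basis $E_\alpha$ of $V_{\alpha+1}$ over $V_\alpha$. Declare each $Z=Z_{X,t}$ an anchor, with $t_Z=t$ and any ultrafilter $u_Z$. Define $\Phi^j_{\alpha+1}$ by Definition \ref{chain}(iii). Every member of $\Phi^j_\alpha$ has an extension in this set, and the value of the extension at any single element of $E_\alpha$ can be changed freely. Hence $\Phi^j_{\alpha+1}$ separates points, and we still have a chain.

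Let $V$ be the last space, and let $A\subseteq V$ be infinite and closed in both topologies. Every subset of $V$ of size at most $\lambda$ lies in an earlier space. If $|A|\le\lambda$, then Lemma \ref{largeness} and the construction give $|A|^+$ points in one of the closures of $A$ in $V$, which is absurd. So $A$ has a subset $X$ of size $\lambda$, and $X$ is $i$-large for some $i$. Given $t\in V$, take a step $\alpha$ of type $i$ with $X\cup\{t\}\subseteq V_\alpha$. The anchor $Z_{X,t}$ lies in the closure of $X$ for the topology with index $i$. The point $t$ lies in the closure of $Z_{X,t}$ for the other topology. Hence $t\in A$, and $A=V$.
\end{proof}

\noindent{\bf Proof of Theorem E.}
For $\kappa=2^\lambda$, apply Lemma \ref{prolong} to the trivial chain. Let $\kappa$ be a strong limit cardinal of uncountable cofinality, and let $(\lambda_\nu)_{\nu<\cf\kappa}$ be a strictly increasing sequence of infinite cardinals with supremum $\kappa$. Apply Lemma \ref{prolong} successively with $\lambda=\lambda_\nu$, taking unions at limits. The union $V$ has size $\kappa$. It is an increasing union of subspaces $V^{(\nu)}$, on each of which the two induced topologies are independent. Since $\cf\kappa>\omega$, an infinite subset of $V$ has infinite intersection with $V^{(\nu)}$ for all large $\nu$. If it is closed in both topologies, then it contains these subspaces, and so equals $V$.\qed

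\section{Open questions}
\label{questions}

Theorem E removes hypothesis (b) of Theorem B only for certain groups of prime exponent, and it does not allow one of the topologies to be prescribed.

\begin{question}
Does condition (ii) of Theorem D imply condition (i) in ZFC? In particular, does the free abelian group of size $(2^\cont)^+$ belong to $\I$?
\end{question}

Theorem A(i) suggests asking how much compactness independence requires, and how much it permits.

\begin{question}
Must one of two independent group topologies be countably compact? Can both be compact?
\end{question}

The proof of Theorem A uses the two topologies in an essential way. It leaves open the conjecture of \cite{BDT} that every infinite $\Zar$-cofinite group is abelian.

\end{document}
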